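\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{{\bm{n}}}
\newcommand{\e}{{\bm{e}}}
\newcommand{\x}{{\bm{x}}}
\newcommand{\bt}{{\bm{t}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cas}{Cas}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Partial Christoffel transforms of arbitrary degree]{Total positivity and partial Christoffel transforms of arbitrary degree for Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

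\begin{abstract}
We consider Nikishin systems of any number of measures for which one interval $\Delta$ separates the supports of every two consecutive generating measures. We prove that perfectness survives when the measures are multiplied by polynomials of arbitrary degrees that have their zeros in $\Delta$ and are totally ordered by divisibility. This was known for two measures and one linear factor. For two measures we find all pairs of real polynomials that preserve the perfectness of every such system. As an application, the type I polynomials and all their non-trivial derivatives have no zeros in $\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a positive measure on $\bbR$ whose support is infinite and whose moments are finite. Its Christoffel transform by a polynomial $p$ is the measure $p\mu$ given by $d(p\mu)=p\,d\mu$. As long as $p$ keeps one sign on the support, $p\mu$ has a unique monic orthogonal polynomial of each degree, just as $\mu$ does.

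Now take a vector $\bm\mu=(\mu_1,\dots,\mu_r)$ of measures and a multi-index $\n\in\bbN^r$, and put $N=n_1+\dots+n_r$. The type II multiple orthogonal polynomial $P_\n$ is monic of degree $N$ and satisfies
\[
\int P_\n(x)x^k\,d\mu_j(x)=0,\qquad 0\le k<n_j,\quad 1\le j\le r.
\]
The type I polynomials $A_{\n,1},\dots,A_{\n,r}$ satisfy $\deg A_{\n,j}<n_j$ and
\begin{equation}\label{eq:typeI}
\sum_{j=1}^r\int A_{\n,j}(x)x^k\,d\mu_j(x)=\delta_{k,N-1},\qquad 0\le k<N.
\end{equation}
One calls $\bm\mu$ perfect when these problems are uniquely solvable for every $\n$; see \cite{Ism}.

Nikishin systems \cite{Nik} are built from positive measures $\sigma_1,\dots,\sigma_r$ with infinite supports and finite moments. Let $I_j$ be the convex hull of the support of $\sigma_j$, and suppose that $I_j$ and $I_{j+1}$ have no common interior point. Put
\begin{equation}\label{eq:weights}
w_{j,j}=1,\qquad w_{k,j}(x)=\int\frac{w_{k+1,j}(t)\,d\sigma_{k+1}(t)}{|x-t|},\qquad 1\le k<j\le r,
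\end{equation}
and $w_j=w_{1,j}$. Then $\calN(\sigma_1,\dots,\sigma_r)$ is the vector of measures $\mu_j=w_j\sigma_1$. The absolute value in \eqref{eq:weights} changes the usual $\mu_j$ only by constant signs. We require all $w_{k,j}\sigma_k$ to have finite moments, which is automatic unless consecutive intervals touch.

We say that the system is \emph{separated by} $\Delta=[\alpha,\beta]$, where $\alpha\le\beta$, if
\[
I_j\subseteq[\beta,\infty)\ \text{ for odd } j,\qquad I_j\subseteq(-\infty,\alpha]\ \text{ for even } j.
\]
Up to a reflection, this means that $\Delta$ lies in the closed gap between $I_j$ and $I_{j+1}$ for every $j$. In particular, every Nikishin system of two measures is separated by its gap, up to a reflection. On $I_1$ the weight $w_2$ is then the Markov function $\m_{\sigma_2}(x)=\int(x-t)^{-1}d\sigma_2(t)$.

Multiplying the $\mu_j$ by different polynomials destroys the Nikishin structure in general. Kozhan \cite[Theorems 1 and 2]{Koz} recently proved that for $r=2$ and $x_0\in\Delta$ the systems $(\mu_1,(x-x_0)\mu_2)$ and $((x-x_0)\mu_1,\mu_2)$ are nevertheless perfect. Our first result removes the restrictions on the number of measures and on the degree.

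\begin{theorem}\label{thm:main}
Let $(\mu_1,\dots,\mu_r)$ be a Nikishin system separated by $\Delta$. Let $p_1,\dots,p_r$ be monic polynomials with all zeros in $\Delta$ such that, of any two of them, one divides the other. Then $(p_1\mu_1,\dots,p_r\mu_r)$ is perfect. In particular,
\[
\big((x-x_0)^{d_1}\mu_1,\dots,(x-x_0)^{d_r}\mu_r\big)
\]
is perfect for all $x_0\in\Delta$ and all $d_1,\dots,d_r\in\bbN$.
\end{theorem}

For two measures we can say exactly which polynomials are allowed.

\begin{theorem}\label{thm:two}
Fix $\Delta=[\alpha,\beta]$ and monic real polynomials $p,q$. The system $(p\mu_1,q\mu_2)$ is perfect for every Nikishin system $(\mu_1,\mu_2)$ separated by $\Delta$ if and only if $p\ge0$ on $[\beta,\infty)$ and
\begin{equation}\label{eq:form}
\frac{q(x)}{p(x)}=g(x)^{\pm1}\prod_{i=1}^{l}\frac{x-b_i}{x-a_i},\qquad \alpha\le b_l<a_l<\dots<b_1<a_1\le\beta,
\end{equation}
where $l\ge0$ and $g$ is a monic polynomial with all zeros in $[a_1,\beta]$ (in $\Delta$ if $l=0$).
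\end{theorem}

The two theorems of \cite{Koz} are the ``if'' part with $l=0$ and $\deg g=1$. For every $r$ we also show that the zeros in Theorem~\ref{thm:main} have to lie in $\Delta$, apart from those common to all the $p_j$ (Corollary~\ref{cor:location}), and that none of the $r-1$ separation conditions can be dropped (Proposition~\ref{prop:geometry}). For $r\ge3$ we do not decide which tuples that are not ordered by divisibility preserve perfectness.

Theorem~\ref{thm:main} comes from a total positivity property. Given points $\xi_1,\xi_2,\dots$, let $\pi_k(x)=(x-\xi_1)\cdots(x-\xi_k)$ and $\pi_0=1$. Denote by $u_0,u_1,\dots$ the sequence
\begin{equation}\label{eq:chain}
w_r,\dots,w_1,\quad \pi_1w_r,\dots,\pi_1w_1,\quad \pi_2w_r,\dots,\pi_2w_1,\quad\dots,
\end{equation}
so that $u_{rk+r-j}=\pi_kw_j$.

\begin{theorem}\label{thm:Descartes}
Suppose that $\calN(\sigma_1,\dots,\sigma_r)$ is separated by $\Delta$, and let $\xi_1,\xi_2,\ldots\in\Delta$ be arbitrary. Then \eqref{eq:chain} is a Descartes system on $(\beta,\infty)$, that is,
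\[
\det\big(u_{\ell_i}(x_s)\big)_{i,s=1}^N>0
\]
whenever $0\le\ell_1<\dots<\ell_N$ and $\beta<x_1<\dots<x_N$.
\end{theorem}

By a classical criterion of Fekete, only consecutive members of \eqref{eq:chain} need to be examined. After a common factor is removed, their determinant depends on just one of the points $\xi_i$ and corresponds to a multi-index next to the diagonal. It can be computed by induction on $r$. Thus indices far from the diagonal and transforms of high degree are never treated directly. For the ``only if'' part of Theorem~\ref{thm:two} we read off the zeros and poles of $q/p$ from the signs of Toeplitz determinants of Taylor coefficients, in the spirit of Hadamard \cite{Had} and of Aissen, Schoenberg and Whitney \cite{ASW}.

Theorem~\ref{thm:Descartes} also controls the type I polynomials. The non-vanishing in the next statement was proved for $r=2$, $k=0$ in \cite[Corollary 3]{Koz}. We write $y_+=\max(y,0)$.

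\begin{corollary}\label{cor:typeI}
For a Nikishin system separated by $\Delta$, any $\n\in\bbN^r$, and $0\le k<n_j$, the $k$-th derivative of $A_{\n,j}$ has no zeros in $\Delta$. Its sign there is $(-1)^\nu$, where
\[
\nu=\sum_{i<j}(n_i-k)_++\sum_{i\ge j}(n_i-k-1)_+ .
\]
\end{corollary}

\begin{proof}
Fix $x_0\in\Delta$ and take all $\xi_i=x_0$. List the functions $(x-x_0)^kw_j$, $k<n_j$, as $v_1,\dots,v_N$ in the order \eqref{eq:chain}, and write $\sum_jA_{\n,j}w_j=\sum_ic_iv_i$. The $c_i$ are the Taylor coefficients of the $A_{\n,j}$ at $x_0$. By \eqref{eq:typeI} and Cramer's rule, $c_i=(-1)^{N-i}\det M_i/\det M$. Here $M=(\int v_ix^{s-1}d\sigma_1)_{i,s=1}^N$, and $M_i$ is $M$ without row $i$ and column $N$. Both determinants are positive by Theorem~\ref{thm:Descartes} and Lemma~\ref{lem:moment} below. Finally, $N-i=\nu$ when $v_i=(x-x_0)^kw_j$.
\end{proof}

The perfectness of all Nikishin systems is a theorem of Fidalgo Prieto and L\'opez Lagomasino \cite{FL1,FL2}. We do not use it, and for separated systems it is the case $p_j=1$ of Theorem~\ref{thm:main}. Rational perturbations of the generating measures are studied asymptotically in \cite{LL}. In \cite{FLM}, Nikishin weights with polynomial factors are shown to have the AT property for sufficiently large indices along suitable sequences. The link between partial Christoffel transforms and type I zeros is due to Kozhan and Vaktn\"as \cite{KV}.

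Three earlier ideas are close to the proof of Theorem~\ref{thm:Descartes}. First, the ordering \eqref{eq:chain} was suggested by the total nonnegativity of Hurwitz matrices, proved by Asner \cite{Asn} and Kemperman \cite{Kem} and extended in \cite{Dya}. Together with the Cauchy--Binet formula, it gives the weak inequality in Theorem~\ref{thm:Descartes} when $r=2$, the $\xi_i$ coincide, and $w_2$ is rational. Second, supports alternating about a point arise from Nikishin systems on stars. In that setting L\'opez-Garc\'ia and Mi\~na-D\'iaz \cite[Sect.~2.4]{LM} proved, by counting zeros, an AT property of the same kind as our Proposition~\ref{prop:block}. It allows a linear factor on some of the weights, for multi-indices subject to a monotonicity condition. Third, the combination of the Andr\'eief identity with Cauchy--Vandermonde determinants is taken from \cite{CVA,Kui,Koz}.

Section~\ref{s:prel} collects the determinantal tools. Theorems~\ref{thm:main}--\ref{thm:Descartes} and the sharpness statements are proved in Section~\ref{s:main}. Section~\ref{s:signs} gives the signs of all Hankel determinants and the resulting sign pattern of the recurrence coefficients. Section~\ref{s:ex} contains examples, including Meixner systems whose supports are shifted by any integer.

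\section{Preliminaries}\label{s:prel}

\subsection{Multiple orthogonal polynomials}

We write $\bbN=\{0,1,2,\dots\}$ and let $\e_j$ be the $j$-th unit vector. The stacked Hankel determinant $H_\n=H_\n[\bm\mu]$ has the rows
\[
\Big(\int x^{k+s}\,d\mu_j(x)\Big)_{s=0}^{N-1},\qquad 1\le j\le r,\quad 0\le k<n_j,
\]
ordered first by $j$ and then by $k$. Empty determinants equal $1$. A system is perfect exactly when $H_\n\ne0$ for all $\n$.

\subsection{Nearest neighbor recurrence relations}

For a perfect system one has \cite{VA}
\[
xP_\n=P_{\n+\e_i}+b_{\n,i}P_\n+\sum_{j:\,n_j\ge1}a_{\n,j}P_{\n-\e_j},\qquad
a_{\n,j}=\frac{\int x^{n_j}P_\n\,d\mu_j}{\int x^{n_j-1}P_{\n-\e_j}\,d\mu_j}.
\]
Hence $P_{\n+\e_i}-P_{\n+\e_j}=(b_{\n,j}-b_{\n,i})P_\n$, which we integrate against $x^{n_j}d\mu_j$. Cramer's rule gives $\int x^{n_j}P_\n\,d\mu_j=(-1)^{n_{j+1}+\dots+n_r}H_{\n+\e_j}/H_\n$, and therefore
\begin{equation}\label{eq:ab}
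a_{\n,j}=\frac{H_{\n+\e_j}H_{\n-\e_j}}{H_\n^2},\qquad
b_{\n,j}-b_{\n,i}=\frac{H_{\n+\e_i+\e_j}H_\n}{H_{\n+\e_i}H_{\n+\e_j}}\quad(i<j).
\end{equation}

\subsection{Chebyshev, AT and Descartes properties}

Tuples $\x$ and $\bt$ are always strictly increasing. Put
\[
U_\x(v_1,\dots,v_N)=\det\big(v_i(x_s)\big)_{i,s=1}^N,\qquad V(\x)=\prod_{i<s}(x_s-x_i).
\]
Continuous functions $v_1,\dots,v_N$ form a Chebyshev system on an interval if $U_\x$ never vanishes there, in which case its sign is constant. Weights $f_1,\dots,f_r$ are AT if the functions $x^kf_j$, $k<n_j$, form a Chebyshev system for every $\n$.

We use three standard facts. The first is the generalized Andr\'eief identity (see \cite[Sect.~2.1]{KV}). If $Kf(x)=\int K(x,t)f(t)\,d\tau(t)$ and the integrals converge absolutely, then
\begin{multline}\label{eq:Andreief}
U_\x(Kf_1,\dots,Kf_m,g_1,\dots,g_n)\\
=\int_{t_1<\dots<t_m}U_\bt(f_1,\dots,f_m)\,U_\x\big(K(\cdot,t_1),\dots,K(\cdot,t_m),g_1,\dots,g_n\big)\,d\tau^m(\bt).
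\end{multline}
The second is the Cauchy--Vandermonde determinant (see \cite[Sect.~2.4]{Koz}), which we write as
\begin{equation}\label{eq:CV}
U_\x\Big(\frac1{x+t_1},\dots,\frac1{x+t_m},1,x,\dots,x^{n-1}\Big)=\frac{V(\x)V(\bt)}{\prod_{i,s}(x_s+t_i)}.
\end{equation}
The third is Fekete's criterion \cite[Sect.~2.1]{Pin}.

\begin{lemma}[Fekete]\label{lem:Fekete}
If all minors of a finite real matrix that are formed from consecutive rows and consecutive columns are positive, then all its minors are positive.
\end{lemma}

\subsection{Nikishin systems}\label{ss:Nik}

Let the system be separated by $\Delta$. It is then also separated by $\{\xi\}$ for each $\xi\in\Delta$. The weights $w_j$ do not depend on $\sigma_1$, and they are positive and continuous on $(\beta,\infty)$. By monotone convergence $w_j(\beta)=w_j(\beta+)$, and this value is finite if $\sigma_1$ has an atom at $\beta$.

\begin{lemma}\label{lem:moment}
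Let each of $v_1,\dots,v_N$ be a polynomial times one of the $w_j$, and suppose that $U_\x=U_\x(v_1,\dots,v_N)>0$ whenever $x_1>\beta$. Then $U_\x\ge0$ for $\sigma_1^N$-almost every increasing $\x$, and $U_\x>0$ on a set of positive measure. Moreover, $\det(\int v_ix^{s-1}d\sigma_1)_{i,s=1}^N>0$.
\end{lemma}

\begin{proof}
If $\beta$ is an atom, then $U_\x\ge0$ for $x_1=\beta$ by continuity. The set $\{\beta<x_1<\dots<x_N\}$ has positive measure because $\sigma_1$ has infinite support. The last claim follows from the classical Andr\'eief identity
\begin{equation}\label{eq:moment}
\det\Big(\int v_ix^{s-1}d\sigma_1\Big)_{i,s=1}^N=\int_{x_1<\dots<x_N}U_\x\,V(\x)\,d\sigma_1^N(\x).
\end{equation}
\end{proof}

\section{Partial Christoffel transforms of arbitrary degree}\label{s:main}

\subsection{System $(p_1\mu_1,\dots,p_r\mu_r)$}

We begin with consecutive members of \eqref{eq:chain} and a single point $\xi$.

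\begin{proposition}\label{prop:block}
Let $r\ge1$, let the system be separated by $\{0\}$, and let $u_{rk+r-j}=x^kw_j$. Then $U_\x(u_\ell,u_{\ell+1},\dots,u_{\ell+N-1})>0$ for all $\ell\ge0$, $N\ge1$ and $0<x_1<\dots<x_N$.
\end{proposition}

\begin{proof}
We use induction on $r$. Since $u_{\ell+r}=xu_\ell$, we may divide by a power of $x$ and assume $0\le\ell<r$. Call the functions $x^kw_1=x^k$ monomials. Those in the block $u_\ell,\dots,u_{\ell+N-1}$ are $1,x,\dots,x^{n-1}$ for some $n\ge0$. If $n=N$, as always happens for $r=1$, the determinant is $V(\x)>0$. So let $r\ge2$ and $m=N-n\ge1$.

Let $\widetilde\sigma_j$ be the image of $\sigma_{j+1}$ under $t\mapsto-t$. The system $\calN(\widetilde\sigma_1,\dots,\widetilde\sigma_{r-1})$ is separated by $\{0\}$ and has the weights $\widetilde w_j(t)=w_{2,j+1}(-t)$. Let $\widetilde u_0,\widetilde u_1,\dots$ be its sequence \eqref{eq:chain}, and put
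\[
Kf(x)=\int\frac{f(t)\,d\widetilde\sigma_1(t)}{x+t}.
\]
For $j\ge2$ we have $w_j=K\widetilde w_{j-1}$ on $(0,\infty)$. Because $x+t$ divides $x^k-(-t)^k$,
\begin{equation}\label{eq:shift}
x^kw_j=(-1)^kK\big(t^k\widetilde w_{j-1}\big)+(\text{a polynomial of degree}<k).
\end{equation}

Suppose that $x^kw_j$, $j\ge2$, belongs to the block. The monomials that precede it in the block are exactly $1,x,\dots,x^{k-1}$. So the polynomial in \eqref{eq:shift} can be removed by row operations. Moreover, when we move all the monomials to the end of the block, keeping their order, exactly $k$ of them pass this row. This cancels the factor $(-1)^k$ in \eqref{eq:shift}.

The $m$ functions $t^k\widetilde w_{j-1}$ that arise are, in their order of appearance, consecutive members $\widetilde u_{\ell'},\dots,\widetilde u_{\ell'+m-1}$ of the new sequence. Now \eqref{eq:Andreief} and \eqref{eq:CV} give
\begin{multline}\label{eq:recursion}
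U_\x(u_\ell,\dots,u_{\ell+N-1})=U_\x\big(K\widetilde u_{\ell'},\dots,K\widetilde u_{\ell'+m-1},1,\dots,x^{n-1}\big)\\
=\int_{t_1<\dots<t_m}U_\bt(\widetilde u_{\ell'},\dots,\widetilde u_{\ell'+m-1})\,\frac{V(\x)V(\bt)}{\prod_{i,s}(x_s+t_i)}\,d\widetilde\sigma_1^{\,m}(\bt).
\end{multline}
This is positive by the induction hypothesis and the first assertion of Lemma~\ref{lem:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Descartes}]
By Lemma~\ref{lem:Fekete}, applied to the matrix $(u_\ell(x_s))$ with $0\le\ell\le\ell_N$ and $1\le s\le N$, it is enough to treat blocks of consecutive members of \eqref{eq:chain}.

Let the first member of the block have the factor $\pi_h$, and put $\xi=\xi_{h+1}$. Divide the block by $\pi_h$, which is positive on $(\beta,\infty)$. Its members become $(\pi_{h+k}/\pi_h)w_j$ with $k\ge0$. For $k\ge1$ the polynomial $\pi_{h+k}/\pi_h$ vanishes at $\xi$, so
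\[
\pi_{h+k}/\pi_h=(x-\xi)^k+\sum_{1\le i<k}c_{k,i}(x-\xi)^i .
\]
If $\pi_{h+k}w_j$ lies in the block, then so does $\pi_{h+i}w_j$ for $1\le i<k$. Hence a unit triangular transformation of the rows replaces every $(\pi_{h+k}/\pi_h)w_j$ by $(x-\xi)^kw_j$. The system is separated by $\{\xi\}$. After a translation, Proposition~\ref{prop:block} shows that the new determinant is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d_j=\deg p_j$. By the divisibility assumption we can choose $\xi_1,\xi_2,\ldots\in\Delta$ so that $p_j=\pi_{d_j}$ for all $j$. Given $\n$, let
\begin{equation}\label{eq:iota}
\begin{gathered}
E_j=\{d_j,d_j+1,\dots,d_j+n_j-1\},\\
\iota(\n)=\sum_{i<j}\#\{(a,b)\in E_i\times E_j:\ a\ge b\}.
\end{gathered}
\end{equation}
The polynomial $\pi_{d_j+k}/p_j$ is monic of degree $k$. So a unit triangular transformation takes the functions $x^kp_jw_j$, $0\le k<n_j$, to the functions $\pi_aw_j$, $a\in E_j$. All of these are distinct members of \eqref{eq:chain}. For $i<j$, the function $\pi_aw_i$ comes after $\pi_bw_j$ exactly when $a\ge b$. Thus $\iota(\n)$ counts the inversions, and Theorem~\ref{thm:Descartes} gives
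\begin{equation}\label{eq:ATsign}
(-1)^{\iota(\n)}\,U_\x\big(p_1w_1,\dots,x^{n_1-1}p_1w_1,\ \dots,\ p_rw_r,\dots,x^{n_r-1}p_rw_r\big)>0
\end{equation}
for $x_1>\beta$. Hence the weights $p_jw_j$ are AT on $(\beta,\infty)$, and by Lemma~\ref{lem:moment}
\begin{equation}\label{eq:Hsign}
(-1)^{\iota(\n)}H_\n[(p_1\mu_1,\dots,p_r\mu_r)]>0.
\end{equation}
\end{proof}

\subsection{System $(p\sigma_1,q\,\m_{\sigma_2}\sigma_1)$}

In this subsection $r=2$ and $\n=(n,m)$.

\begin{proof}[Proof of Theorem~\ref{thm:two}, sufficiency]
Let $d$ be the monic greatest common divisor of $p$ and $q$. By \eqref{eq:form}, the zeros of $p/d$ lie in $\Delta$, so $d\ge0$ on $[\beta,\infty)$. Replacing $\sigma_1$ by its Christoffel transform by $d$, we may assume $d=1$. Then $p>0$ on $(\beta,\infty)$.

If $l=0$, Theorem~\ref{thm:main} applies. Let $l\ge1$. By interlacing,
\[
R_0(x):=\prod_{i=1}^l\frac{x-b_i}{x-a_i}=1+\sum_{i=1}^l\frac{c_i}{x-a_i}\qquad\text{with all } c_i>0.
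\]
Expanding $R_0(x)/(x-t)$ in partial fractions gives
\[
R_0\m_{\sigma_2}=\m_\tau,\qquad \tau=R_0\sigma_2+\sum_{i=1}^lc_i\,\m_{\sigma_2}(a_i)\,\delta_{a_i}.
\]
The function $R_0$ is bounded and nonnegative on $(-\infty,\alpha]$, and positive on $(-\infty,\alpha)$. So $\tau$ is a positive measure on $(-\infty,a_1]$ with infinite support and finite moments.

Up to a common factor that is positive on $(\beta,\infty)$, the weights $(p,q\m_{\sigma_2})$ equal $(1,g\m_\tau)$ or $(g,\m_\tau)$. These are AT on $(\beta,\infty)$ by \eqref{eq:ATsign}, applied with $\tau$ in place of $\sigma_2$ and $[a_1,\beta]$ in place of $\Delta$. (Recall that \eqref{eq:ATsign} does not involve $\sigma_1$.) Lemma~\ref{lem:moment}, applied to the original system, gives $H_{n,m}\ne0$.
\end{proof}

The converse needs two lemmas. For sequences $\phi_1,\dots,\phi_m$ let
\[
\Cas(\phi_1,\dots,\phi_m)(n)=\det\big(\phi_s(n+j-1)\big)_{s,j=1}^m .
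\]

\begin{lemma}\label{lem:Cas}
Let $\phi_s(n)=\rho_s(n)\lambda_s^n$, where $\lambda_s\in\bbC\setminus\{0\}$ and $\rho_s$ is a rational function with $\rho_s(n)\sim\gamma_sn^{\nu_s}$, $\gamma_s\ne0$. Suppose that the pairs $(\lambda_s,\nu_s)$ are distinct.
\begin{itemize}
\item[(i)] $\Cas(\phi_1,\dots,\phi_m)(n)=\rho(n)(\lambda_1\cdots\lambda_m)^n$ with a rational function $\rho\not\equiv0$.
\item[(ii)] If the $\rho_s$ are real, the $\lambda_s$ are positive, and the pairs $(\lambda_s,\nu_s)$ increase lexicographically, then $\rho(n)$ has the sign of $\gamma_1\cdots\gamma_m$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\partial$ be the forward difference. For large $n$, column operations give
\[
\Cas(\phi_1,\dots,\phi_m)(n)=\prod_{j=0}^{m-1}\phi_1(n+j)\cdot\Cas\Big(\partial\frac{\phi_2}{\phi_1},\dots,\partial\frac{\phi_m}{\phi_1}\Big)(n).
\]
For $s\ge2$, the quotient $\phi_s/\phi_1$ has the same form, with data $(\lambda,\nu,\gamma)=(\lambda_s/\lambda_1,\nu_s-\nu_1,\gamma_s/\gamma_1)$ and $(\lambda,\nu)\ne(1,0)$. The operator $\partial$ changes these data to $(\lambda,\nu,(\lambda-1)\gamma)$ if $\lambda\ne1$, and to $(1,\nu-1,\nu\gamma)$ if $\lambda=1$. So the pairs stay distinct. In case (ii) they stay increasing, and the factor $\lambda-1$ or $\nu$ is positive. Both claims follow by induction on $m$.
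\end{proof}

Let $W_{n,m}[f]$ be the Wronskian of $1,x,\dots,x^{n-1},f,xf,\dots,x^{m-1}f$. Let $\kappa\in\bbZ+\frac12$. We say that a positive smooth function $f$ on $(\beta,\infty)$ has \emph{signature} $\kappa$ if
\begin{equation}\label{eq:signature}
W_{n,m}[f](y)\prod_{i=0}^{n-1}\prod_{j=0}^{m-1}(j-i-\kappa)\ge0\qquad\text{for all } n,m\in\bbN,\ y>\beta.
\end{equation}
Since $W_{n,m}[f]=(-1)^{nm}f^{n+m}W_{m,n}[1/f]$, the function $1/f$ then has signature $-\kappa$. Below, zeros and poles are finite and are counted with multiplicity.

\begin{lemma}\label{lem:poles}
Let $f$ be a real rational function with signature $\kappa$. Then all its poles are real. If they are $a_1\ge a_2\ge\cdots$, and $z_s$ is the number of zeros of $f$ in $(a_s,\infty)$, then
\begin{equation}\label{eq:parity}
z_s\equiv\big(s-\kappa-\tfrac12\big)_+\pmod 2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $y>\beta$ so that two different poles are equidistant from $y$ only if they are complex conjugate. This excludes finitely many $y$. Write $f(y-u)=\sum_nh(n)u^n$, and for $n\ge m$ put
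\[
T_{n,m}=\det\big(h(n+j-i)\big)_{i,j=0}^{m-1}.
\]
Computing the Wronskian in the basis $(x-y)^i$, $(x-y)^if$ shows that $T_{n,m}$ is a positive multiple of $(-1)^{nm}W_{n,m}[f](y)$. So \eqref{eq:signature} says that $T_{n,m}\prod_{i,j}(\kappa+i-j)\ge0$. For $j=s-1$ and large $n$, the number of negative factors is $\zeta_s=(s-\kappa-\frac12)_+$. Hence, for each $m$,
\begin{equation}\label{eq:Tsign}
(-1)^{\zeta_1+\dots+\zeta_m}\,T_{n,m}\ge0\qquad\text{for all large } n.
\end{equation}

List all the poles as $a_1,a_2,\dots$ by increasing distance from $y$. The real ones lie to the left of $y$, so they appear in non-increasing order. Put $\lambda_s=1/(y-a_s)$ and $f_s(x)=f(x)\prod_{i<s}(x-a_i)$, and write $f_s(y-u)=\sum_nh_s(n)u^n$. The polynomial $\prod_{i<s}(y-a_i-u)$ in $u$ has leading coefficient $(-1)^{s-1}$. Row operations, followed by a reversal of the order of the rows, therefore give
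\[
T_{n,m}=\Cas(h_m,\dots,h_1)(n)
\]
whenever $m$ does not exceed the number of poles.

Suppose that $a_1,\dots,a_s$ are real. Then the only pole of $f_s$ nearest to $y$ is $a_s$. By partial fractions,
\begin{equation}\label{eq:hs}
h_s(n)=\big(\rho_s(n)+O(\theta^n)\big)\lambda_s^n,\qquad 0<\theta<1,
\end{equation}
where $\rho_s$ is a polynomial whose degree is one less than the order of that pole of $f_s$. Its leading coefficient has the sign of $f_s$ just to the right of $a_s$. This sign is $(-1)^{z_s}$, because $f_s$ is positive on $(\beta,\infty)$ and has $z_s$ zeros and no poles in $(a_s,\infty)$. The pairs $(\lambda_s,\deg\rho_s)$ strictly decrease with $s$ in the lexicographic order.

Assume that there is a non-real pole, and let $a_m$ be the first one. Then \eqref{eq:hs} holds for $s<m$, while
\[
h_m(n)=2\operatorname{Re}\big(\rho_m(n)\lambda_m^n\big)+O(\theta^n|\lambda_m|^n)
\]
with a polynomial $\rho_m\not\equiv0$. By multilinearity and Lemma~\ref{lem:Cas}(i),
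\[
T_{n,m}=|\lambda_1\cdots\lambda_m|^n\Big(2\operatorname{Re}\big(\rho(n)e^{in\varphi}\big)+o(1)\Big),
\]
where $\rho\not\equiv0$ is a polynomial and $\varphi=\arg\lambda_m\notin\pi\bbZ$. Every sequence $\cos(n\varphi+\varphi_0)$ has mean $0$ and mean square $\frac12$, so its upper limit is positive and its lower limit is negative. Thus $T_{n,m}$ takes both signs infinitely often, contrary to \eqref{eq:Tsign}.

So all poles are real. By \eqref{eq:hs} and Lemma~\ref{lem:Cas}(ii), $T_{n,m}$ is non-zero with sign $(-1)^{z_1+\dots+z_m}$ for large $n$. Comparing this with \eqref{eq:Tsign} for each $m$ gives \eqref{eq:parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}, necessity]
Let $\mathcal C_1$ and $\mathcal C_2$ be the sets of finite positive measures with infinite compact support in $(\beta,\infty)$ and in $(-\infty,\alpha)$, respectively. We use perfectness only for $(\sigma_1,\sigma_2)\in\mathcal C_1\times\mathcal C_2$. Put $R=q/p$, $k=\deg p-\deg q$ and $\kappa=k+\frac12$.

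\smallskip
\textit{Step 1: the signs do not depend on the measures.}
The set $\mathcal C_1\times\mathcal C_2$ is convex, and $H_{n,m}$ is continuous and non-zero along its segments. So $H_{n,m}$ has a constant sign $\varepsilon_{n,m}$ on it.

Let $\tau$ be a finitely supported positive measure on $(-\infty,\alpha)$, and let $x_1>\beta$. Take $\sigma_1=\sum_s\delta_{x_s}+\eta\sigma_1'$ and $\sigma_2=\tau+\eta\sigma_2'$ with fixed $\sigma_i'\in\mathcal C_i$, and let $\eta\downarrow0$. By \eqref{eq:moment},
\begin{equation}\label{eq:weak}
\varepsilon_{n,m}\,U_\x\big(p,\dots,x^{n-1}p,\ qS,\dots,x^{m-1}qS\big)\ge0
\end{equation}
for $S=\m_\tau$. This inequality passes to pointwise limits of such functions. In particular it holds when $S$ is any of
\[
1=\lim_{t\to-\infty}\frac{|t|}{x-t},\qquad \frac{x-t'}{x-t}=1+\frac{t-t'}{x-t}\quad(t'<t<\alpha),
\]
\[
(x-\alpha)^{-1/2}=\frac1\pi\int_{-\infty}^\alpha\frac{(\alpha-t)^{-1/2}\,dt}{x-t}.
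\]
Dividing \eqref{eq:weak} by $V(\x)$ and letting the points merge, we get the same inequality for the Wronskians.

\smallskip
\textit{Step 2: the half-line $(\beta,\infty)$.}
Take $S=1$ and the indices $(1,0)$, $(0,1)$, $(1,1)$. We find that none of $p$, $q$, $pq'-p'q$ changes sign on $(\beta,\infty)$. In particular $p\ge0$ on $[\beta,\infty)$. At any point of $(\beta,\infty)$ the orders of vanishing $\nu,\nu'$ of $p,q$ are even. If they were different, $pq'-p'q$ would have a zero of odd order $\nu+\nu'-1$. Hence $R$ is finite and positive on $(\beta,\infty)$. Dividing the Wronskians by $p^{n+m}$ and using continuity, we obtain $\varepsilon_{n,m}W_{n,m}[RS]\ge0$ there, for each $S$ listed above.

\smallskip
\textit{Step 3: the value of $\varepsilon_{n,m}$.}
For $S=(x-\alpha)^{-1/2}$, the function $x^\kappa RS$ is analytic at infinity with value $1$. So, as $y\to\infty$, the Wronskian $W_{n,m}[RS](y)$ is asymptotic to a power of $y$ times the Vandermonde determinant of the distinct exponents
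\[
0,1,\dots,n-1,\ -\kappa,1-\kappa,\dots,m-1-\kappa .
\]
Thus $\varepsilon_{n,m}$ is the sign of the product in \eqref{eq:signature}. Consequently the functions
\begin{equation}\label{eq:tests}
R(x)\qquad\text{and}\qquad R(x)\frac{x-t'}{x-t}\quad(t'<t<\alpha)
\end{equation}
have signature $\kappa$.

\smallskip
\textit{Step 4: the order of the zeros and poles.}
Let $f$ be one of the functions \eqref{eq:tests}. By Lemma~\ref{lem:poles} for $f$ and $1/f$, its zeros and poles are real. List them from right to left, writing $\mathsf P$ for a pole and $\mathsf Z$ for a zero. In this word the number of $\mathsf P$'s minus the number of $\mathsf Z$'s is $k$. Let $z_s$ count the $\mathsf Z$'s before the $s$-th $\mathsf P$, and let $z_s'$ count the $\mathsf P$'s before the $s$-th $\mathsf Z$. By \eqref{eq:parity},
\[
z_s\equiv(s-k-1)_+,\qquad z_s'\equiv(s+k)_+\pmod2 .
\]

If $k\ge0$, the second congruence shows that no two $\mathsf Z$'s are adjacent. So $z_1$ and all $z_{s+1}-z_s$ lie in $\{0,1\}$, and the first congruence becomes an equality. The word is then $\mathsf P^k(\mathsf{PZ})^l$ for some $l\ge0$.

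If $k<0$, the first congruence shows that no two $\mathsf P$'s are adjacent, and the second becomes an equality. The word is then $\mathsf Z^{|k|}(\mathsf{PZ})^l$.

For $f=R$ this is \eqref{eq:form}, provided that no zero or pole lies to the left of $\alpha$.

\smallskip
\textit{Step 5: the half-line $(-\infty,\alpha)$.}
Suppose that the leftmost zero or pole $c$ of $R$ satisfies $c<\alpha$. Choose $t\in(c,\alpha)$ and $t'<t$ that are neither zeros nor poles of $R$. The second function in \eqref{eq:tests} has both a zero and a pole, so by Step 4 its word ends with $\mathsf{PZ}$. Taking $t'>c$ shows that $c$ is a zero of $R$. Taking $t'<c$ shows that $c$ is a pole of $R$. This contradiction completes the proof.
\end{proof}

\subsection{Sharpness for any number of measures}

\begin{corollary}\label{cor:location}
Let $r\ge2$, and let $p_1,\dots,p_r$ be monic real polynomials with no zero common to all of them. If $(p_1\mu_1,\dots,p_r\mu_r)$ is perfect for every Nikishin system separated by $\Delta$, then all zeros of all the $p_j$ lie in $\Delta$.
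\end{corollary}

\begin{proof}
Fix $j\ge2$, and fix $\sigma_3,\dots,\sigma_r$ with compact supports disjoint from $\Delta$, on the prescribed sides. As $\sigma_2$ runs over $\mathcal C_2$, so does $w_{2,j}\sigma_2$. Moreover, $(\mu_1,\mu_j)=\calN(\sigma_1,w_{2,j}\sigma_2)$. The multi-indices supported on $\{1,j\}$ show that $(p_1\mu_1,p_j\mu_j)$ is perfect. By the preceding proof, $p_j/p_1$ has no zeros or poles in $\bbC\setminus\Delta$. So a zero of any $p_j$ outside $\Delta$ would be common to all of them.
\end{proof}

\begin{proposition}\label{prop:geometry}
Let $1\le k<r$. There is a Nikishin system with compact intervals $I_j\not\ni0$ such that $0$ lies between $I_j$ and $I_{j+1}$ for every $j\ne k$, but $(\mu_1,\dots,\mu_{k-1},x\mu_k,\mu_{k+1},\dots,\mu_r)$ is not perfect.
\end{proposition}

\begin{proof}
Let $\sigma_k$ be supported in $[1,3]$. Let the other generating measures be Lebesgue measures: $\sigma_{k+1}$ on $[4,5]$; $\sigma_{k-1},\sigma_{k-3},\dots$ and $\sigma_{k+2},\sigma_{k+4},\dots$ on $[-2,-1]$; and the rest on $[1,2]$. For $i\le k$, and for points in the interval assigned to $\sigma_i$, put
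\[
D_i(\x)=U_\x(w_{i,i},\dots,w_{i,k-1},\,xw_{i,k},\,w_{i,k+1}).
\]
If $i<k$, then $xw_{i,k}(x)$ differs by a constant from $\int tw_{i+1,k}(t)|x-t|^{-1}d\sigma_{i+1}(t)$, and the row $w_{i,i}=1$ removes that constant. By \eqref{eq:Andreief} and \eqref{eq:CV}, $D_i$ is the integral of $D_{i+1}$ against a non-vanishing kernel of constant sign that does not depend on $\sigma_k$.

Let $\n=\e_1+\dots+\e_{k+1}$. It follows from this and \eqref{eq:moment} that if $D_k$ has a strict sign on $I_k$, then the determinant $H_\n$ of the transformed system has that sign, up to a factor $\pm1$ independent of $\sigma_k$. Now
\[
D_k(x_1,x_2)=x_1x_2\big(F(x_2)-F(x_1)\big),\qquad F(x)=\int_4^5\frac{dt}{x(t-x)}.
\]
The function $F$ strictly decreases on $[1,2]$ and strictly increases on $[\frac52,3]$. So $H_\n$ has opposite signs when $\sigma_k$ is Lebesgue measure on these two intervals. It therefore vanishes for some convex combination of the two measures.
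\end{proof}

\section{Signs of Hankel determinants and recurrence coefficients}\label{s:signs}

All the signs depend only on the degrees $d_j=\deg p_j$. For $r=2$ and $(d_1,d_2)=(0,0),(0,1),(1,0)$, the next theorem gives the formulas of \cite[Sect.~4]{Koz}, including the exceptional sign found there on the line $n_2=1$.

\begin{theorem}
In the setting of Theorem~\ref{thm:main}, define $E_j$ and $\iota$ by \eqref{eq:iota}, and put $t_j=d_j+n_j$. The system $(p_1\mu_1,\dots,p_r\mu_r)$ has the following properties.
\begin{itemize}
\item[(i)] $\sgn H_\n=(-1)^{\iota(\n)}$.
\item[(ii)] If $n_j\ge1$, then $\sgn a_{\n,j}=(-1)^{\#\{i<j:\ t_j-1\in E_i\}+\#\{i>j:\ t_j\in E_i\}}$.
\item[(iii)] If $i<j$, then $b_{\n,j}-b_{\n,i}$ is negative for $t_i\ge t_j$ and positive for $t_i<t_j$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is \eqref{eq:Hsign}, and we insert it into \eqref{eq:ab}. Passing from $\n-\e_j$ to $\n+\e_j$ adds $t_j-1$ and $t_j$ to the $j$-th set. An element of $E_i$ contributes an odd number to the change of $\iota$ exactly when it equals $t_j-1$ (for $i<j$) or $t_j$ (for $i>j$). This proves (ii). For (iii), note that
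\[
\iota(\n+\e_i+\e_j)-\iota(\n+\e_i)-\iota(\n+\e_j)+\iota(\n)
\]
equals $1$ if $t_i\ge t_j$ and $0$ otherwise.
\end{proof}

\section{Examples}\label{s:ex}

Classical weights call for generating measures of infinite mass. Theorems~\ref{thm:main} and~\ref{thm:Descartes}, together with \eqref{eq:ATsign}, remain true if the $\mu_j$ have finite moments and we only assume
\[
\int\frac{w_{k,j}(t)\,d\sigma_k(t)}{1+|t|}<\infty,\qquad 2\le k\le j\le r.
\]
Only Proposition~\ref{prop:block} needs a new argument. Restrict $\sigma_2,\dots,\sigma_r$ to $[-\Lambda,\Lambda]$. Identity \eqref{eq:recursion} holds for the restricted measures, even if their supports are finite. By induction on $r$, it shows that each determinant in Proposition~\ref{prop:block} is nonnegative and non-decreasing in $\Lambda$. It also shows that the determinant is positive once every restricted measure has $N$ non-zero points in its support. The restricted weights converge to $w_j$ as $\Lambda\to\infty$, so the limiting determinant is positive.

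\begin{example}[Multiple Laguerre of the first kind and Jacobi--Pi\~neiro]
Take numbers $0=\gamma_1<\dots<\gamma_r<1$. For $k\ge2$ let $d\sigma_k=|t|^{\gamma_{k-1}-\gamma_k}dt$, on the negative half-line for even $k$ and on the positive one for odd $k$. The beta integral shows that $w_{k,j}$ is a positive multiple of $|x|^{\gamma_k-\gamma_j}$. With all $\xi_i=0$, Theorem~\ref{thm:Descartes} becomes the classical rule of signs for the powers $x^{k-\gamma_j}$.

Any exponents $\alpha_1,\dots,\alpha_r$ with non-integer differences can be relabeled and written as $\alpha_j=\alpha_0+d_j-\gamma_j$ with $d_j\in\bbN$. So \eqref{eq:ATsign} with $p_j=x^{d_j}$ contains the well-known AT property of the weights $x^{\alpha_j}$ for all $r$ and all admissible parameters. The one-step transforms in \cite[Example 1]{Koz} reach $r=2$ and $-1<\alpha_1-\alpha_2<2$.
\end{example}

\begin{example}[Multiple Meixner of the second kind with shifted supports]
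Fix $0<c<1$. Let $\omega_\theta(x)=(\theta)_xc^x/x!$ for $x\in\bbN$, and let $\omega_\theta=0$ at the negative integers. Suppose that $\theta_2>0$ and $\gamma=\theta_1-\theta_2\in(0,1)$. We claim that the discrete systems
\[
\big(\omega_{\theta_1}(x),\ \omega_{\theta_2+k}(x-k)\big)\qquad\text{and}\qquad\big(\omega_{\theta_1+k}(x-k),\ \omega_{\theta_2}(x)\big)
\]
are perfect for every integer $k\ge1$. The case $k=1$ is \cite[Example 2(b)]{Koz}.

Let $\sigma_1$ have the masses $\omega_{\theta_1}(x)$. The ratio
\[
\frac{\omega_{\theta_2}(x)}{\omega_{\theta_1}(x)}=\frac{\Gamma(\theta_1)}{\Gamma(\theta_2)\Gamma(\gamma)}\sum_{\nu\ge0}\frac{(1-\gamma)_\nu}{\nu!\,(x+\theta_2+\nu)}=:\m(x)
\]
is the Markov function of a positive measure on $(-\infty,-\theta_2]$. Put $p(x)=x(x-1)\cdots(x-k+1)$. Then $p(x)\omega_\theta(x)=(\theta)_kc^k\omega_{\theta+k}(x-k)$. So, up to constants, the two systems have the weights $(1,p\m)$ and $(p,\m)$ with respect to $\sigma_1$.

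For $k\ge2$ some zeros of $p$ lie in the interior of $I_1$, so we examine the terms of the sum \eqref{eq:moment} at the index $(n,m)$. Suppose that exactly $i$ of the integers $x_1<\dots<x_N$ are less than $k$, so that $i\le k$. Then $g(x)=\prod_{s\le i}(x-x_s)$ divides $p$. The remaining points exceed $k-1$, so we may use \eqref{eq:ATsign} at them with $\Delta=[0,k-1]$.

For the weights $(1,p\m)$, the determinant $U_\x$ vanishes if $i>n$. Otherwise replace the first $n$ functions by $1,\dots,x^{i-1},g,\dots,x^{n-i-1}g$, which makes the matrix block triangular. Thus $U_\x$ is $V(x_1,\dots,x_i)$ times the determinant of the weights $(g,p\m)$ at the index $(n-i,m)$ and the remaining points. Its sign is $(-1)^\nu$ with
\[
\nu=\#\{(a,b):\ i\le a<n,\ k\le b<k+m,\ a\ge b\}.
\]
For the weights $(p,\m)$, the determinant vanishes if $i>m$. Otherwise the same argument, applied to the second block of rows, gives the sign $(-1)^\nu$ with
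\[
\nu=in+\#\{(a,b):\ k\le a<k+n,\ i\le b<m,\ a\ge b\}.
\]
Since $i\le k$, neither exponent depends on $i$. So all non-zero terms of \eqref{eq:moment} have the same sign. The terms with $i=0$ are non-zero, and hence $H_{n,m}\ne0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ASW} M. Aissen, I. J. Schoenberg, and A. M. Whitney, \emph{On the generating functions of totally positive sequences I}, J. Analyse Math. \textbf{2} (1952), 93--103.

\bibitem{Asn} B. A. Asner, Jr., \emph{On the total nonnegativity of the Hurwitz matrix}, SIAM J. Appl. Math. \textbf{18} (1970), 407--414.

\bibitem{CVA} E. Coussement and W. Van Assche, \emph{Multiple orthogonal polynomials associated with the modified Bessel functions of the first kind}, Constr. Approx. \textbf{19} (2003), 237--263.

\bibitem{Dya} A. Dyachenko, \emph{Total nonnegativity of infinite Hurwitz matrices of entire and meromorphic functions}, arXiv:1304.0801.

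\bibitem{FL1} U. Fidalgo Prieto and G. L\'opez Lagomasino, \emph{Nikishin systems are perfect}, Constr. Approx. \textbf{34} (2011), 297--356.

\bibitem{FL2} U. Fidalgo Prieto and G. L\'opez Lagomasino, \emph{Nikishin systems are perfect. The case of unbounded and touching supports}, J. Approx. Theory \textbf{163} (2011), 779--811.

\bibitem{FLM} U. Fidalgo Prieto, G. L\'opez Lagomasino, and S. Medina Peralta, \emph{Hermite--Pad\'e approximation for certain systems of meromorphic functions}, arXiv:1310.7010.

\bibitem{Had} J. Hadamard, \emph{Essai sur l'\'etude des fonctions donn\'ees par leur d\'eveloppement de Taylor}, J. Math. Pures Appl. (4) \textbf{8} (1892), 101--186.

\bibitem{Ism} M. E. H. Ismail, \emph{Classical and Quantum Orthogonal Polynomials in One Variable}, Cambridge University Press, 2005.

\bibitem{Kem} J. H. B. Kemperman, \emph{A Hurwitz matrix is totally positive}, SIAM J. Math. Anal. \textbf{13} (1982), 331--341.

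\bibitem{Koz} R. Kozhan, \emph{Perfectness of partial Christoffel transforms of Nikishin systems}, arXiv:2611.01395.

\bibitem{KV} R. Kozhan and M. Vaktn\"as, \emph{Zeros of multiple orthogonal polynomials: location and interlacing}, arXiv:2503.15122.

\bibitem{Kui} A. B. J. Kuijlaars, \emph{Multiple orthogonal polynomial ensembles}, Contemp. Math. \textbf{507} (2010), 155--176.

\bibitem{LL} A. L\'opez Garc\'ia and G. L\'opez Lagomasino, \emph{Relative asymptotic of multiple orthogonal polynomials for Nikishin systems}, arXiv:0802.0722.

\bibitem{LM} A. L\'opez-Garc\'ia and E. Mi\~na-D\'iaz, \emph{Nikishin systems on star-like sets: algebraic properties and weak asymptotics of the associated multiple orthogonal polynomials}, arXiv:1606.08047.

\bibitem{Nik} E. M. Nikishin, \emph{On simultaneous Pad\'e approximants}, Mat. Sb. \textbf{113} (1980), 499--519.

\bibitem{Pin} A. Pinkus, \emph{Totally Positive Matrices}, Cambridge Tracts in Mathematics 181, Cambridge University Press, 2009.

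\bibitem{VA} W. Van Assche, \emph{Nearest neighbor recurrence relations for multiple orthogonal polynomials}, J. Approx. Theory \textbf{163} (2011), 1427--1448.

\end{thebibliography}

\end{document}
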